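\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Spectral Flow and Scalar Curvature Rigidity for Quarter-Pinched Manifolds and for Convex Hypersurfaces in Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goette and Semmelmann extended Llarull's rigidity theorem to targets with nonnegative curvature operator and nonzero Euler characteristic, a condition that fails in every odd dimension. We prove the rigidity theorem for two classes of odd-dimensional targets. The first consists of the manifolds whose curvature operator is at least $1$ and whose injectivity radius at one point is at least $\pi/2$. Passing to universal covers, this gives the theorem for every manifold with quarter-pinched curvature operator. The second consists of all closed strictly convex hypersurfaces in all irreducible symmetric spaces of compact type. Both proofs use spectral flow.
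\end{abstract}

\section{Introduction}

Llarull's theorem \cite{Ll} says that one cannot enlarge both the areas and the scalar curvature of the round sphere. To state it and its extensions, write $k^{TN}$ for the scalar curvature of a closed connected oriented Riemannian manifold $N$. Write $\cR$ for its curvature operator, normalized to be the identity on the unit sphere.

We call $N$ \emph{area-rigid} if the following holds. Let $M$ be a closed connected oriented Riemannian manifold of the same dimension, and let $f:M\to N$ be a smooth $(1,\Lambda^2)$-contracting map of nonzero degree with $w_2(TM)=f^*w_2(TN)$. Then either $k^{TM}(x)<k^{TN}(f(x))$ at some point $x$, or $f$ is a Riemannian covering.

\begin{thm}[Llarull \cite{Ll}, Goette--Semmelmann \cite{GS}]\label{known}
The round sphere of dimension $n\geqslant3$ is area-rigid. So is every $N$ with $\cR\geqslant0$, $0<2\,\mathrm{Ric}<k^{TN}$ and $\chi(N)\neq0$.
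\end{thm}

Goette and Semmelmann asked whether the condition $\chi(N)\neq 0$ can be omitted. For two metrics on the same manifold, they also stated a result that would cover odd-dimensional spheres. However, its proof needs a nonzero Kervaire semi-characteristic, and hence $n\equiv1\pmod 4$; see \cite{Go} and \cite[Introduction and Theorem 2]{Li}.

Answering questions of Gromov \cite{Gr}, Li, Su and Wang \cite{LSW} used spectral flow to treat strictly convex hypersurfaces of Euclidean space in odd dimensions; see also \cite{BZ}. Products of such hypersurfaces are treated in \cite{LZ,FSS}, and compact symmetric spaces in \cite{CLTZ}. These arguments build their twisting bundles from a Gauss map or from a group action. As Frenck, Schick and Sch\"onlinner point out \cite[Remark 2.2]{FSS}, an even-dimensional sphere may carry any metric with $\cR\geqslant 0$ in such results, while an odd-dimensional one has had to be convexly embedded.

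Our first theorem needs neither an embedding nor a symmetry. Recall that a symmetric endomorphism $b$ of $TN$ is a \emph{Codazzi tensor} if $(\nabla_Yb)Y'=(\nabla_{Y'}b)Y$ for all $Y,Y'$.

\begin{thm}\label{main}
Let $(N,g)$ be a closed connected oriented manifold of odd dimension $n\geqslant3$. If $\cR\geqslant1$ and the injectivity radius at some point is at least $\pi/2$, then $N$ is area-rigid.

More generally, $N$ is area-rigid if it carries a positive definite Codazzi tensor $b$ such that $\cR\geqslant\Lambda^2b$ and the metric $g_b=g(b\,\cdot,b\,\cdot)$ has injectivity radius at least $\pi/2$ at some point.
\end{thm}

The first statement is the case $b=\mathrm{Id}$. The theorem of \cite{LSW} is the case where $b$ is the shape operator of a convex hypersurface: then $\cR=\Lambda^2b$ and $g_b$ is the unit round metric.

\begin{cor}\label{pinched}
A closed connected oriented manifold of odd dimension $n\geqslant 3$ with $\cR\geqslant1$ and sectional curvature at most $4$ is area-rigid. This applies whenever $1\leqslant\cR\leqslant4$, and in dimension three whenever the sectional curvature lies in $[1,4]$.
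\end{cor}

Our second theorem replaces the Euclidean space in \cite{LSW} by a curved one. A hypersurface is called \emph{strictly convex} if its second fundamental form is definite.

\begin{thm}\label{convex}
Let $Z$ be an irreducible Riemannian symmetric space of compact type, of dimension $n+1\geqslant4$. Every closed connected strictly convex immersed hypersurface $N$ of $Z$, with the induced metric, is area-rigid.
\end{thm}

For even $n$ this follows from Theorem \ref{known}, since $N$ is then a sphere with $\cR>0$. The content of the theorem lies in odd $n$. We do not settle the question of Goette and Semmelmann for arbitrary odd-dimensional metrics with $\cR\geqslant0$.

As in \cite{LSW}, we construct a loop of twisted Dirac operators with nonzero spectral flow. The new point is the way the loop is closed. We take two non-homotopic unit sections of $TN\oplus\R$ and deform the connection until each in turn becomes parallel. Each of them then identifies the two half-spinor bundles.

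For Theorem \ref{main} we start from the connection on $TN\oplus\R$ that Ruh \cite{Ru} used for the differentiable sphere theorem. The second section is built from a distance function. For Theorem \ref{convex} the second section comes from contracting $N$ in $Z$. This requires a sharp estimate for the curvature term of $Z$ along a hyperplane, which we derive from an inequality for Casimir operators.

Section 2 contains the pointwise estimates. Section 3 constructs the loop and proves Theorem \ref{main} and Corollary \ref{pinched}. Section 4 proves Theorem \ref{convex}. From now on, $n=2m-1\geqslant3$.

\section{Algebraic preliminaries}

\subsection{The exterior algebra}

Let $L$ be a linear map between Euclidean spaces, with singular values $\mu_1\geqslant\mu_2\geqslant\cdots$. It is \emph{$(1,\Lambda^2)$-contracting} if $\|\Lambda^2L\|=\mu_1\mu_2\leqslant1$. A smooth map is $(1,\Lambda^2)$-contracting if all its differentials are. We set
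\[
\sigma(L)=\sum_{i<j}\mu_i\mu_j ,
\]
which is the trace norm of $\Lambda^2L$. In particular $\sigma(BL)\leqslant\|B\|^2\sigma(L)$. We write $L^*$ for the adjoint of $\Lambda^2L$.

\begin{lem}\label{sigma}
Let $L:W\to W'$ be $(1,\Lambda^2)$-contracting, where $\dim W=\dim W'=n$, and let $b$ be a positive definite symmetric endomorphism of $W'$. Then $\sigma(bL)\leqslant\sigma(b)$. If equality holds, $L$ is an isometry.
\end{lem}

\begin{proof}
Let $\epsilon_i$ be an orthonormal eigenbasis of $b$, with eigenvalues $b_i$. The triangle inequality for the trace norm gives
\[
\sigma(bL)\leqslant\sum_{i<j}b_ib_j\,|L^*(\epsilon_i\wedge\epsilon_j)|\leqslant\sigma(b).
\]
In the case of equality, $\sum_{i<j}\mu_i^2\mu_j^2=\sum_{i<j}|L^*(\epsilon_i\wedge\epsilon_j)|^2=\binom n2$. Hence $\mu_i\mu_j=1$ for all $i\neq j$. Since $n\geqslant3$, all $\mu_i$ equal $1$.
\end{proof}

\subsection{Spinors and the curvature term}

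Let $W$ and $V$ be oriented Euclidean spaces of dimensions $n$ and $n+1$. Let $c$ and $\bar c$ be the Clifford actions on their complex spinor spaces $S(W)$ and $S(V)=S^+\oplus S^-$, with $c(v)^2=-|v|^2$. A $2$-vector acts by $c(e_i\wedge e_j)=c(e_i)c(e_j)$ for orthonormal $e_i,e_j$. This action is skew-Hermitian, and
\begin{equation}\label{square}
c(\eta)^2=c(\eta\wedge\eta)-|\eta|^2 .
\end{equation}
For a linear map $\Theta:\Lambda^2W\to\Lambda^2V$, define a Hermitian operator on $S(W)\otimes S(V)$ by
\[
\cK(\Theta)=-\frac12\sum_{i<j}c(e_i)c(e_j)\otimes\bar c\bigl(\Theta(e_i\wedge e_j)\bigr).
\]
It does not depend on the orthonormal basis $\{e_i\}$ of $W$. Using a singular value decomposition of $L:W\to V$, we see that
\begin{equation}\label{nuclear}
\|\cK(\Lambda^2L)\|\leqslant\tfrac12\sigma(L).
\end{equation}

A nonnegative algebraic curvature operator on $V$ can be written as $\cR=\sum_a\ip{\omega_a,\cdot}\,\omega_a$. The Bianchi identity says that $\sum_a\omega_a\wedge\omega_a=0$. With \eqref{square}, this gives
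\begin{equation}\label{sums}
\begin{gathered}
\cK(\cR\,\Lambda^2L)=-\frac12\sum_ac(L^*\omega_a)\otimes\bar c(\omega_a),\\
\sum_a\bar c(\omega_a)^2=-\tr\cR,\qquad \sum_ac(L^*\omega_a)^2=-\sum_a|L^*\omega_a|^2 .
\end{gathered}
\end{equation}

\begin{lem}[{\cite[Section 1.2]{GS}}]\label{GSlemma}
If $\cR\geqslant0$ and $L$ is $(1,\Lambda^2)$-contracting, then $\cK(\cR\,\Lambda^2L)\geqslant-\frac12\tr\cR$.
\end{lem}

\begin{proof}
Expand $-\sum_a\bigl(c(L^*\omega_a)\otimes1+1\otimes\bar c(\omega_a)\bigr)^2\geqslant0$. Then use \eqref{sums} and $\sum_a|L^*\omega_a|^2\leqslant\tr\cR$.
\end{proof}

\subsection{Making a unit section parallel}

Let $\nabla$ be a metric connection on a Euclidean bundle $E\to N$. We record its curvature as the map $\Theta:\Lambda^2TN\to\Lambda^2E$ given by
\[
\ip{\Theta(Y\wedge Y'),u\wedge v}=\ip{R^\nabla(Y,Y')v,u}.
\]
For the Levi-Civita connection, $\Theta=\cR$.

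Let $X$ be a unit section of $E$, and put $\beta=\nabla X:TN\to X^\perp$. Define
\[
A(Y)u=\ip{u,X}\beta(Y)-\ip{u,\beta(Y)}X,\qquad \nabla^{X,s}=\nabla-(1-s)A\quad(0\leqslant s\leqslant1).
\]
These connections are metric, $\nabla^{X,1}=\nabla$, and $X$ is parallel for $\nabla^{X,0}$.

\begin{lem}\label{gauss}
Let $\tau_X$ be the reflection in $X^\perp$, acting on $\Lambda^2E$. The curvature of $\nabla^{X,s}$ is
\[
\Theta^{X,s}=\frac{1+s}2\,\Theta+\frac{1-s}2\,\tau_X\Theta+(1-s^2)\Lambda^2\beta .
\]
\end{lem}

\begin{proof}
Since $\nabla^{X,s}=\nabla^{X,0}+sA$, we have
\begin{equation}\label{expand}
\Theta^{X,s}=\Theta^{X,0}+sC-s^2\Lambda^2\beta .
\end{equation}
Here $C$ comes from the exterior covariant derivative of $A$ and takes values in $X\wedge X^\perp$. The other two terms take values in $\Lambda^2X^\perp$. Therefore $\Theta=\Theta^{X,0}+C-\Lambda^2\beta$ and $\tau_X\Theta=\Theta^{X,0}-C-\Lambda^2\beta$, and the formula follows.
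\end{proof}

\section{Proof of Theorem \ref{main}}

In Sections 3.1--3.3, $M$ and $N$ are closed connected oriented Riemannian $n$-manifolds, $M$ is spin, and $f:M\to N$ is a smooth map of nonzero degree.

\subsection{A family of Dirac operators}

\begin{defi}
A \emph{comparison path} on $N$ consists of a smooth path $\{\nabla_t:t\in[0,1]\}$ of metric connections on $E=N\times\R^{n+1}$ and two smooth unit sections $X_0,X_1:N\to\Sp^n$ with $\deg X_0\neq\deg X_1$.
\end{defi}

We extend a comparison path to $t\in[-1,2]$ by
\[
\nabla_t=\nabla_0^{X_0,1+t}\quad(-1\leqslant t\leqslant0),\qquad
\nabla_t=\nabla_1^{X_1,2-t}\quad(1\leqslant t\leqslant2).
\]
Thus $X_0$ is parallel for $\nabla_{-1}$, and $X_1$ is parallel for $\nabla_2$. Let $\Theta_t$ be the curvature of $\nabla_t$. Let $\nabla_t^\pm$ be the induced unitary connections on the half-spinor bundles $N\times S^\pm$ of $E$.

Denote by $D_t^\pm$ the Dirac operator of $M$ twisted by $f^*\nabla^\pm_t$, and put $D_t=D_t^+\oplus D_t^-$. The Lichnerowicz formula reads
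\begin{equation}\label{lich}
D_t^2=\nabla^*\nabla+\frac{k^{TM}}4+\cK(\Theta_t\,\Lambda^2\dd f).
\end{equation}
We write $\kappa_t(x)$ for the least eigenvalue of the last term at $x\in M$.

\subsection{Spectral flow of the family}

\begin{prop}\label{flow}
For some $t\in[-1,2]$, the operator $D_t$ is not invertible.
\end{prop}

\begin{proof}
The unitary map $\bar c(X_0):S^+\to S^-$ intertwines $\nabla^+_{-1}$ with $\nabla^-_{-1}$. Likewise, $\bar c(X_1)$ intertwines $\nabla^+_2$ with $\nabla^-_2$. So we obtain a continuous path of connections on $N\times S^+$ by first following $\nabla_t^+$ from $t=-1$ to $t=2$, and then following $\bar c(X_1)^{-1}\nabla_t^-\,\bar c(X_1)$ from $t=2$ back to $t=-1$. This path runs from $\nabla^+_{-1}$ to $u^{-1}\nabla^+_{-1}u$, where
\[
u=\bar c(X_0)^{-1}\bar c(X_1)=(q\circ X_0)^{-1}(q\circ X_1),\qquad q(v)=\bar c(\partial_{n+1})\bar c(v)\in U(S^+),
\]
and $\partial_{n+1}$ is the last standard basis vector of $\R^{n+1}$.

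By \cite[Theorem 2.8]{Ge}, the corresponding path of Dirac operators on $M$ has spectral flow $\pm\int_M\hat A(TM)\,f^*\mathrm{ch}(u)$, where $\mathrm{ch}$ is the normalized odd Chern character. The initial connection plays no role here, because connections form an affine space. The class $\mathrm{ch}(q)$ is a generator of $H^n(\Sp^n;\mathbb Z)$; see \cite{Ge} and \cite[Section 3.2]{LSW}. Since $\mathrm{ch}$ is additive under products, the spectral flow equals
\[
\pm(\deg X_1-\deg X_0)\deg f\neq0 .
\]
Hence some operator on the path has a kernel. Each of them is unitarily equivalent to some $D_t^+$ or $D_t^-$.
\end{proof}

\subsection{Vanishing of the spectral flow}

\begin{prop}\label{criterion}
Let $w\geqslant0$ be a continuous function on $M$. Suppose that for every $\varepsilon>0$ there is a comparison path with
\begin{align}
\tfrac14k^{TM}+\kappa_t&\geqslant w-\varepsilon &&(0\leqslant t\leqslant1),\label{c1}\\
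\tfrac14k^{TM}+\kappa_j-\tfrac12\sigma\bigl((\nabla_jX_j)\circ\dd f\bigr)&\geqslant w-\varepsilon&&(j=0,1).\label{c2}
\end{align}
Then $w\equiv0$.
\end{prop}

\begin{proof}
Suppose that $w\not\equiv0$. Then the least eigenvalue $\lambda$ of $\dd^*\dd+w$ on functions is positive. Choose a comparison path for some $\varepsilon<\lambda$.

The operator $\cK(\tau_{X_j}\Theta_j\,\Lambda^2\dd f)$ is conjugate to $\cK(\Theta_j\,\Lambda^2\dd f)$ by $1\otimes\bar c(X_j)$. So Lemma \ref{gauss} and \eqref{nuclear} give
\[
\kappa_t\geqslant\kappa_j-\tfrac12\sigma\bigl((\nabla_jX_j)\circ\dd f\bigr),
\]
with $j=0$ for $t\in[-1,0]$ and $j=1$ for $t\in[1,2]$. By \eqref{c2}, inequality \eqref{c1} therefore holds for all $t\in[-1,2]$. Formula \eqref{lich} and Kato's inequality now yield
\[
\|D_t\phi\|^2\geqslant\int_M\bigl|\dd|\phi|\bigr|^2+(w-\varepsilon)|\phi|^2\geqslant(\lambda-\varepsilon)\|\phi\|^2 .
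\]
Every $D_t$ is thus invertible, contrary to Proposition \ref{flow}.
\end{proof}

\subsection{Two unit sections}

Let $N$ and $b$ be as in Theorem \ref{main}. Assume for now that $N$ is simply connected. Since $\cR>0$, it is diffeomorphic to a sphere \cite{BW}, so $E=TN\oplus\R\nu$ is trivial. Define a metric connection on $E$ by
\[
\nabla_Y\nu=bY,\qquad\nabla_YY'=\nabla^{TN}_YY'-\ip{bY,Y'}\nu .
\]
Apply \eqref{expand} with $X=\nu$ and $s=1$. The term $C$ vanishes by the Codazzi equation, so the curvature of $\nabla$ is
\begin{equation}\label{theta}
\Theta=\cR-\Lambda^2b\geqslant0 .
\end{equation}
This is an algebraic curvature operator, with $\tr\Theta=\frac12k^{TN}-\sigma(b)$.

The Codazzi equation also shows that $b^{-1}\nabla^{TN}b$ is the Levi-Civita connection of $g_b$. Hence the curvature tensor of $g_b$, as a bilinear form on $\Lambda^2TN$, is $\ip{\cR\,\cdot,\Lambda^2b\,\cdot}$. This form is symmetric, so $\cR$ commutes with $\Lambda^2b$. It follows that $\Lambda^2b\,\cR\geqslant(\Lambda^2b)^2$. In particular, $g_b$ has sectional curvature at least $1$.

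\begin{prop}\label{section}
For every $\delta>0$ there is a smooth unit section $X$ of $E$ such that $\deg X\neq\deg\nu$ and $|\nabla_YX|\leqslant(1+\delta)|bY|$ for all $Y\in TN$.
\end{prop}

\begin{proof}
Distances, gradients and Hessians in this proof refer to $g_b$. Let $r$ be the distance from a point $p$ at which the injectivity radius is at least $\pi/2$. Let $h$ be the Hessian of $r$, viewed as an endomorphism of $(\operatorname{grad}r)^\perp$. We claim that
\begin{equation}\label{hess}
-\tan r\leqslant h\leqslant\cot r\qquad(0<r<\pi/2).
\end{equation}
The upper bound is the Hessian comparison theorem. For the lower bound, extend the geodesic from $p$ to length $\pi/2$. It is minimizing, so its index form is nonnegative on fields vanishing at both ends. Let $Y$ be a unit normal vector at time $r$. On $[0,r]$, take the Jacobi field from $0$ to $Y$. On $[r,\pi/2]$, take $\cos s/\cos r$ times the parallel translate of $Y$. We get
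\[
0\leqslant g_b(hY,Y)+\int_r^{\pi/2}\frac{\sin^2s-\cos^2s}{\cos^2r}\,\dd s=g_b(hY,Y)+\tan r ,
\]
which proves \eqref{hess}.

Put $\xi=b\operatorname{grad}r$, a unit vector for $g$, and define
\[
X=\cos(2r)\,\nu-\sin(2r)\,\xi\quad\text{if }r<\pi/2,\qquad X=-\nu\quad\text{if }r\geqslant\pi/2 .
\]
This section is continuous, and it is smooth on the open ball, including at $p$. There we compute
\begin{align*}
\nabla_{\operatorname{grad}r}X&=-\sin(2r)\,\nu-\cos(2r)\,\xi,\\
\nabla_YX&=b\bigl(\cos(2r)\,Y-\sin(2r)\,hY\bigr)\qquad(Y\perp\operatorname{grad}r).
\end{align*}
The first vector has length $1$ and is orthogonal to the second. By \eqref{hess}, the eigenvalues of $\cos(2r)-\sin(2r)h$ lie between
\[
\cos 2r-2\cos^2r=-1\qquad\text{and}\qquad\cos2r+2\sin^2r=1 .
\]
So $|\nabla_YX|\leqslant|bY|$ on the ball. The section $-\nu$ satisfies the same bound everywhere. Hence $X$ is Lipschitz and satisfies this bound almost everywhere. Mollifying and normalizing gives a smooth unit section, homotopic to $X$, that satisfies the bound up to the factor $1+\delta$.

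It remains to compare degrees. By deforming the angle function $2r$, we may assume that $X=-\nu$ outside a small ball $B$ about $p$. After a homotopy of the trivialization, $\nu$ is constant on $B$. Then $X$ is the standard map $(B,\partial B)\to(\Sp^n,-\nu)$ of degree $\pm1$. Therefore $\deg X=\deg(-\nu)\pm1$. Since $n$ is odd, $\deg(-\nu)=\deg\nu$.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:M\to N$ be as in the definition of area-rigidity, with $k^{TM}\geqslant k^{TN}\circ f$. The universal cover $\tilde N\to N$ is finite, and $\tilde N$ satisfies the hypotheses of the theorem. Some component of the pulled-back cover of $M$ maps to $\tilde N$ with nonzero degree, and this component is spin. If the lifted map is a local isometry, then so is $f$. We may therefore assume that $N$ is simply connected and $M$ is spin.

Take the constant path $\nabla_t=\nabla$, with $X_0=\nu$ and with $X_1=X$ from Proposition \ref{section}. By \eqref{theta} and Lemma \ref{GSlemma},
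\[
\kappa_t\geqslant-\tfrac14k^{TN}\circ f+\tfrac12\sigma(b)\circ f\qquad(0\leqslant t\leqslant1).
\]
Moreover, $\sigma((\nabla X_j)\circ\dd f)\leqslant(1+\delta)^2\sigma(b\,\dd f)$ for $j=0,1$. Set
\begin{equation}\label{w}
w=\tfrac14\bigl(k^{TM}-k^{TN}\circ f\bigr)+\tfrac12\bigl(\sigma(b)\circ f-\sigma(b\,\dd f)\bigr).
\end{equation}
Given $\varepsilon>0$, conditions \eqref{c1} and \eqref{c2} hold once $\delta$ is small enough. Both summands of $w$ are nonnegative, the second by Lemma \ref{sigma}. Proposition \ref{criterion} shows that both vanish. By the equality case of Lemma \ref{sigma}, $f$ is a local isometry. Since $M$ is closed, $f$ is a Riemannian covering.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pinched}]
As above, we may pass to the universal cover. It is simply connected, with sectional curvature in $[1,4]$. By Klingenberg's estimate, in the weakly pinched form proved in \cite{CG2,KS}, its injectivity radius is at least $\pi/2$. Theorem \ref{main} applies with $b=\mathrm{Id}$.
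\end{proof}

\section{Proof of Theorem \ref{convex}: convex hypersurfaces in symmetric spaces}

The space $Z$ is Einstein, say $\mathrm{Ric}=\rho>0$, and its curvature operator $\cR^Z$ is nonnegative. Let $\iota:N\to Z$ be the immersion. Choose the unit normal $\nu$ so that $b=\nabla\nu$ is positive definite. The Gauss equation gives
\begin{equation}\label{gaussZ}
k^{TN}=(n-1)\rho+2\sigma(b).
\end{equation}

\subsection{Construction of a comparison path}

By Eschenburg's theorem \cite[Theorem A]{Es}, $\iota$ extends to an immersion of a closed disk $B$ with $\partial B=N$, for which $\nu$ is the outward normal. With the induced metric, $B$ is nonnegatively curved and has convex boundary. The Sharafutdinov retraction \cite{CG1,Sh} deforms the identity of $B$, through $1$-Lipschitz maps, to a retraction onto the soul. The soul is a closed manifold homotopy equivalent to $B$, hence a point. Restricting to $N$ gives a homotopy from $\iota$ to a constant map, through $1$-Lipschitz maps $N\to Z$.

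Fix $\delta>0$. We smooth this homotopy by embedding $Z$ isometrically in a Euclidean space, mollifying, and projecting back to $Z$. At the initial time the mollified map is $C^1$-close to $\iota$, so a short homotopy joins the two. The result is a smooth homotopy $F_t:N\to Z$, uniformly close to a reparametrization of the original one, such that
\[
F_0=\iota,\qquad F_1\equiv z\in Z,\qquad\|\dd F_t\|\leqslant1+\delta .
\]

Parallel transport in the variable $t$ identifies each bundle $F_t^*TZ$ with $N\times T_zZ$. Let $\nabla_t=F_t^*\nabla^{TZ}$. Its curvature is $\Theta_t=\cR^Z\Lambda^2\dd F_t$, and $\nabla_1$ is the trivial connection. Let $X_0=\nu$, and let $X_1$ be a constant unit section.

Up to homotopy, our trivialization of $\iota^*TZ$ extends to $TB$, because the original homotopy is defined on all of $B$. By the Poincar\'e--Hopf theorem, $\deg X_0=\pm\chi(B)=\pm1$, while $\deg X_1=0$. So we have a comparison path, and
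\begin{equation}\label{ends}
\nabla_0X_0=b,\qquad\nabla_1X_1=0 .
\end{equation}

\subsection{The curvature estimate and rigidity}

Lemma \ref{GSlemma} bounds the curvature term of this path by $-(n+1)\rho/4$. In view of \eqref{gaussZ}, this is not enough. The following improvement uses the fact that the domain has one dimension less than $Z$.

\begin{prop}\label{hyperplane}
Let $V$ be a tangent space of $Z$, let $\dim W=n$, and let $L:W\to V$ be $(1,\Lambda^2)$-contracting. Then
\[
\cK(\cR^Z\Lambda^2L)\geqslant-\tfrac14(n-1)\rho .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{convex}]
Let $f:M\to N$ be as in the definition of area-rigidity, with $k^{TM}\geqslant k^{TN}\circ f$. Since $N$ is a sphere, $M$ is spin. Applying Proposition \ref{hyperplane} to $L=(1+\delta)^{-1}\dd F_t\circ\dd f$, we get
\[
\kappa_t\geqslant-\tfrac14(1+\delta)^2(n-1)\rho\qquad(0\leqslant t\leqslant1).
\]
By \eqref{gaussZ}, the nonnegative function \eqref{w} is now
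\[
w=\tfrac14k^{TM}-\tfrac14(n-1)\rho-\tfrac12\sigma(b\,\dd f).
\]
Together with \eqref{ends}, this shows that \eqref{c1} and \eqref{c2} hold once $\delta$ is small enough. Thus $w\equiv0$ by Proposition \ref{criterion}. Lemma \ref{sigma} then shows that $f$ is a Riemannian covering.
\end{proof}

It remains to prove Proposition \ref{hyperplane}. Write $Z=G/K$, with the metric induced by an invariant inner product on the Lie algebra of $G$. Then $\cR^Z=\sum_a\ip{\omega_a,\cdot}\,\omega_a$, where the $\omega_a\in\Lambda^2V\cong\mathfrak{so}(V)$ are the images of an orthonormal basis of $\fk$ under the isotropy representation.

Identify $\Lambda=\Lambda^*V\otimes\C$ with the complex Clifford algebra of $V$. As a $\mathrm{Spin}(V)$-module it is $S(V)\otimes S(V)$. We use $c$ for the Clifford action on the first factor, which is left multiplication, and $\bar c$ for the action on the second. A $2$-vector $\eta$ acts on $\Lambda$ by the derivation
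\[
\pi(\eta)=\tfrac12\bigl(c(\eta)+\bar c(\eta)\bigr),\qquad\ip{\pi(\eta)x,y}=\ip{\eta,x\wedge y}\quad(x,y\in V).
\]
Let $H=-\sum_a\pi(\omega_a)^2$ be the Casimir operator of $\fk$ on $\Lambda$. On $V$ it equals $\mathrm{Ric}=\rho$.

\begin{prop}\label{casimir}
Let $\dim V=n+1\geqslant6$. For every unit vector $v\in V$, the Hermitian involution $\gamma=\sqrt{-1}\,c(v)$ of $\Lambda$ satisfies
\[
H+\gamma H\gamma\geqslant\rho .
\]
\end{prop}

We prove this in Section 4.3.

\begin{proof}[Proof of Proposition \ref{hyperplane}]
Suppose first that $n=3$. Since $Z$ is Einstein, $\cR^Z$ preserves $\Lambda^2_\pm V$ and has trace $\rho$ on each. Only one of these two spaces acts on a given half-spinor space. For a unit $\eta\in\Lambda^2_\pm V$ we have $\|\bar c(\eta)\|=\sqrt2$. The projection of $\eta$ to the exterior square of any hyperplane has length $1/\sqrt2$, so $\|c(L^*\eta)\|=|L^*\eta|\leqslant1/\sqrt2$. Diagonalizing $\cR^Z$ gives $\|\cK(\cR^Z\Lambda^2L)\|\leqslant\rho/2$, as required.

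Now let $n\geqslant5$. Assume first that $L$ is an isometry onto a hyperplane $v^\perp$, and identify $W$ with $v^\perp$. As a module over the even Clifford algebra of $W$, the space $S(V)$ is a sum of copies of $S(W)$. So we may compute on $\Lambda$. By the Bianchi identity and \eqref{square},
\[
H=\tfrac12\tr\cR^Z-\tfrac12\sum_ac(\omega_a)\bar c(\omega_a),\qquad\tr\cR^Z=\tfrac12(n+1)\rho .
\]
The average of $c(\omega_a)$ and $\gamma c(\omega_a)\gamma$ is $c(L^*\omega_a)$. Hence Proposition \ref{casimir} gives
\begin{equation}\label{isom}
\cK(\cR^Z\Lambda^2L)=\tfrac12(H+\gamma H\gamma)-\tfrac14(n+1)\rho\geqslant-\tfrac14(n-1)\rho .
\end{equation}

For general $L$, choose orthonormal vectors with $Le_i=\mu_i\epsilon_i$ and $\mu_1\geqslant\dots\geqslant\mu_n\geqslant0$. Then $\cK(\cR^Z\Lambda^2L)$ has the form
\[
\cK(\mu)=\sum_{i<j}\mu_i\mu_j\cK_{ij},
\]
where the operators $\cK_{ij}$ do not depend on $\mu$. This expression is affine in each $\mu_i$. By \eqref{isom} it satisfies the required bound at the vertices of $[-1,1]^n$, and hence on the whole cube.

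If $\mu_1>1$, put $s_j=\mu_1\mu_j\in[0,1]$ for $j>1$. Then
\[
\cK(\mu)=\mu_1^{-2}\,\cK(1,s_2,\dots,s_n)+(1-\mu_1^{-2})\,\cK',\qquad\cK'=-\tfrac12\sum_ac(\eta_a)\otimes\bar c(\omega_a),
\]
where $\eta_a=\sum_{j>1}s_j\ip{\omega_a,\epsilon_1\wedge\epsilon_j}\,e_1\wedge e_j$. The $\eta_a$ are decomposable, and $\sum_a|\eta_a|^2\leqslant\mathrm{Ric}(\epsilon_1,\epsilon_1)=\rho$. The Cauchy--Schwarz inequality and \eqref{sums} give
\[
\|\cK'\|\leqslant\frac\rho2\sqrt{\frac{n+1}2}\leqslant\frac{(n-1)\rho}4 ,
\]
because $n\geqslant5$. So the bound holds for $\cK(\mu)$ as well.
\end{proof}

\subsection{The Casimir inequality}

We prove Proposition \ref{casimir} using Cartan's list of symmetric spaces \cite[Chapter X]{He}. On an irreducible representation of highest weight $\lambda$, a Casimir operator is a positive multiple of
\[
C(\lambda)=|\lambda|^2+\sum_{\alpha>0}\ip{\lambda,\alpha},
\]
where the sum runs over the positive roots. On dominant weights this function increases with the dominance order. For the classical Lie algebras we use the standard coordinates. We call $\lambda$ and $\mu$ \emph{adjacent} if $\mu$ occurs in $V\otimes\lambda$. This relation is symmetric. Since Clifford multiplication is equivariant, $\gamma$ maps the $\lambda$-isotypic part of $\Lambda$ into the sum of the adjacent isotypic parts.

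\medskip
\noindent\textbf{Step 1: a criterion.}
Split $\fk$ into orthogonal ideals, and split $H=\sum H_j$ and $\rho=\sum\rho_j$ accordingly. Fix one ideal, and suppose that any two adjacent representations of it occurring in $\Lambda$ satisfy
\begin{equation}\label{pair}
C(\lambda)+C(\mu)\geqslant C(V).
\end{equation}
For $0<x<\rho_j$, the spectral projections of $H_j$ then obey $1_{\{H_j\leqslant x\}}\leqslant\gamma\,1_{\{H_j\geqslant\rho_j-x\}}\,\gamma$. Equivalently,
\[
1_{\{H_j>x\}}+\gamma\,1_{\{H_j\geqslant\rho_j-x\}}\,\gamma\geqslant1 .
\]
Integrating over $x\in(0,\rho_j)$ gives $H_j+\gamma H_j\gamma\geqslant\rho_j$. So the proposition holds whenever \eqref{pair} holds for each ideal.

\medskip
\noindent\textbf{Step 2: all types but two.}
Condition \eqref{pair} is clear if $\lambda$ or $\mu$ is trivial. It therefore holds if every nontrivial representation in $\Lambda$ has $C\geqslant\frac12C(V)$. Note that all weights of $\Lambda$ lie in the lattice generated by the weights of $V$.

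Suppose that the ideal is $\mathfrak{so}(\ell)$, $\mathfrak u(\ell)$, $\mathfrak{sp}(\ell)$, $\mathfrak e_6$, $\mathfrak e_7$ or $\mathfrak f_4$, and that $V\otimes\C$ is a sum of copies of its defining representation and the dual. Then $C(V)$ is the least value of $C$ on nonzero dominant weights in that lattice. This covers the following cases:
\begin{itemize}
\item the real, complex and quaternionic Grassmannians, where the complex ones are written as $U(p+q)/(U(p)\times U(q))$;
\item the types EIV, EVII and EIX;
\item the ideals $\mathfrak u(1)$ and $\mathfrak{sp}(1)$ in the types EII, EIII, EVI and FI.
\end{itemize}
In the following table, the last column is a lower bound for $C$ on nonzero dominant weights in the lattice. It is always at least $\frac12C(V)$.
\[
\begin{array}{l|l|l|c|c}
Z&\text{ideal}&\text{weight of }V&C(V)&\text{lower bound}\\\hline
SU(2\ell)/SO(2\ell),\ \ell\geqslant2&\mathfrak{so}(2\ell)&(2,0,\dots,0)&4\ell&4\ell-4\\
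\text{AII}&\mathfrak{sp}(\ell)&(1,1,0,\dots,0)&4\ell&2\ell+1\\
\text{DIII}&\mathfrak u(\ell)&(1,1,0,\dots,0)&2\ell-2&\ell\\
\text{EI}&\mathfrak{sp}(4)&(1,1,1,1)&24&16\\
\text{EII}&\mathfrak{su}(6)&\Lambda^3\C^6&21/2&35/6\\
\text{EIII}&\mathfrak{so}(10)&\text{half-spin}&45/4&9\\
\text{EV}&\mathfrak{su}(8)&\Lambda^4\C^8&18&16\\
\text{EVI}&\mathfrak{so}(12)&\text{half-spin}&33/2&11\\
\text{EVIII}&\mathfrak{so}(16)&\text{half-spin}&30&15\\
\text{FII}&\mathfrak{so}(9)&\text{spin}&9&8
\end{array}
\]

If $Z$ is a simple Lie group, then $V$ is the adjoint representation. The least nonzero dominant weight in the root lattice is the highest short root. The ratio of its Casimir value to $C(V)$ is $1$ in the simply laced cases. For $B_\ell$, $C_\ell$, $F_4$ and $G_2$ it is $\frac\ell{2\ell-1}$, $\frac\ell{\ell+1}$, $\frac23$ and $\frac12$, respectively. Again \eqref{pair} holds.

For the ideal $\mathfrak{sp}(3)$ in type FI, $V$ has highest weight $(1,1,1)$ and $C(V)=15$. The only nontrivial representation with $C<15/2$ is the defining one, for which $C=7$. The representations adjacent to it are nontrivial and have even coordinate sum, so they have $C\geqslant12$. Thus \eqref{pair} holds.

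For type CI we have $\fk=\mathfrak u(\ell)$ with $\ell\geqslant2$, and $C(V)=2\ell+2$. All weights have even coordinate sum, and
\[
C(\lambda)\geqslant|\lambda|^2+(\ell-1)(\lambda_1-\lambda_\ell).
\]
So the only nontrivial representations with $C<\ell+1$ that can occur are $\det^{\pm1}$, for which $C=\ell$. Those adjacent to them have $C\geqslant3\ell-2$, and \eqref{pair} holds.

\medskip
\noindent\textbf{Step 3: an overlap estimate for the remaining types.}
Two cases are left. In each, condition \eqref{pair} fails for one pair $(\lambda,\mu)$.
\begin{enumerate}
\item[(a)] $Z=SU(\ell)/SO(\ell)$ with $\ell$ odd. Here $\ell\geqslant5$, because $\dim V\geqslant6$. The space $V$ consists of the traceless symmetric matrices. Let $\lambda=\mu=\C^\ell$ and $\fk_0=\fk$.
\item[(b)] $Z=G_2/SO(4)$. Label representations by their spins $(j,j')$ under the short and the long $\mathfrak{su}(2)$, so that $V=(\frac32,\frac12)$. Let $\lambda=(1,0)$ and $\mu=(\frac12,\frac12)$, and let $\fk_0$ be the short ideal.
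\end{enumerate}
Write $\Pi_\lambda$ and $\Pi_\mu$ for the isotypic projections in $\Lambda$. We claim that
\begin{equation}\label{overlap}
\|\Pi_\mu\gamma\Pi_\lambda\|^2\leqslant\tfrac12 .
\end{equation}

In case (a), $\Lambda^2V$ is the sum of $\fk$ and the representation of highest weight $(3,1,0,\dots)$. In case (b),
\[
\Lambda^2V=(1,0)\oplus(3,0)\oplus(0,1)\oplus(2,1).
\]
In both cases, $\fk_0$ is the only constituent common to $\Lambda^2V$ and $\mathrm{End}(\lambda)$, and it occurs once in each. Write the image of $\Pi_\lambda$ as $\lambda\otimes Q$, where $Q$ is the multiplicity space. By Schur's lemma,
\[
\Pi_\lambda c(\eta)\Pi_\lambda=\pi(\eta_0)\otimes T\qquad(\eta\in\Lambda^2V)
\]
for some $T\in\mathrm{End}(Q)$, where $\eta_0$ is the orthogonal projection of $\eta$ to $\fk_0\subset\Lambda^2V$. Since $\sum_ac(\omega_a)^2=\sum_a\bar c(\omega_a)^2$, we have $\sum_ac(\omega_a)\pi(\omega_a)=-H$. Compressing this identity by $\Pi_\lambda$ gives $T=1$.

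Let $\{\zeta_a\}$ be a basis of $\fk_0$ that is orthonormal in $\Lambda^2V$, and put $C_0=-\sum_a\pi(\zeta_a)^2$. Then $C_0(V)=2\dim\fk_0/\dim V$. Consider the equivariant map
\[
\Phi:V\otimes\lambda\otimes Q\to\Lambda,\qquad\Phi(x\otimes\psi)=c(x)\psi .
\]
From $c(x)c(y)=-\ip{x,y}+c(x\wedge y)$ and $T=1$ we obtain $\Phi^*\Phi=1+\sum_a\pi(\zeta_a)\otimes\pi(\zeta_a)$. On the $\mu$-component of $V\otimes\lambda$, this is the scalar
\[
r=1+\tfrac12\bigl(C_0(V)+C_0(\lambda)-C_0(\mu)\bigr).
\]
If $P$ denotes the projection to that component, it follows that
\[
|\Pi_\mu\gamma\psi|^2=r\,|P(v\otimes\psi)|^2\qquad(\psi\in\lambda\otimes Q).
\]
It suffices to bound the right side for $\psi\in\lambda$.

In case (a), $\dim V=(\ell-1)(\ell+2)/2$, so $C_0(V)=2\ell/(\ell+2)$ and $r=2(\ell+1)/(\ell+2)$. Give $V$ the Frobenius norm. The map $x\otimes\psi\mapsto x\psi$, composed with its adjoint, is $\dim V/\ell$ times the identity of $\C^\ell$. A traceless symmetric matrix $v$ of norm $1$ satisfies $|v\psi|^2\leqslant\frac{\ell-1}\ell|\psi|^2$. Hence
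\[
r\,|P(v\otimes\psi)|^2=\frac{r\ell}{\dim V}|v\psi|^2\leqslant\frac{4(\ell+1)}{(\ell+2)^2}|\psi|^2\leqslant\frac{24}{49}|\psi|^2 .
\]

In case (b), $C_0(V)=\frac34$, so $C_0=j(j+1)/5$ and $r=\frac32$. The Hermitian form $\psi\mapsto|P(v\otimes\psi)|^2$ on $\lambda=\R^3\otimes\C$ is real, because $v$ and $P$ are real. So it is enough to consider real $\psi$. Such a vector has weight zero for a suitable maximal torus. The squared Clebsch--Gordan coefficient from $|\frac32,i\rangle\otimes|1,0\rangle$ to spin $\frac12$ is $\frac13$ for $i=\pm\frac12$, and $0$ for $i=\pm\frac32$. Different weights have orthogonal images, so $|P(v\otimes\psi)|^2\leqslant\frac13|\psi|^2$. This completes the proof of \eqref{overlap}.

\medskip
\noindent\textbf{Step 4: conclusion in the remaining types.}
Let $I=\ker H$ be the space of invariants in $\Lambda$. Then $H=\rho$ on $\gamma I$. So $U=I\oplus\gamma I$ is invariant under $H$ and $\gamma$, and $H+\gamma H\gamma=\rho$ on $U$. It remains to work on $U^\perp$, which contains no trivial representation.

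In case (a), scale the metric so that $H=C$. Then $\rho=2\ell$ and $C(\lambda)=\ell-1$. Every other nontrivial representation in $\Lambda$ has $C\geqslant2\ell-4\geqslant\ell$. Apart from $\lambda$ itself, the representations adjacent to $\lambda$ have highest weights $(2,1,0,\dots)$ and $(3,0,\dots)$, with $C=3\ell-3$ and $C=3\ell+3$. Let $\Pi'$ be the sum of their isotypic projections. For $\psi\in U^\perp$ we then have
\begin{equation}\label{AI}
\ip{(H-\ell)\psi,\psi}\geqslant-|\Pi_\lambda\psi|^2+(2\ell-3)|\Pi'\psi|^2 .
\end{equation}
Since $H+\gamma H\gamma$ commutes with $\gamma$, it suffices to show that \eqref{AI} is nonnegative when $\gamma\psi=\pm\psi$.

Put $A=\Pi_\lambda\gamma\Pi_\lambda$ and $A'=\Pi_\lambda\gamma\Pi'$. On the image of $\Pi_\lambda$ we have $A'A'^*=1-A^2$. The equation $\gamma\psi=\pm\psi$ gives $(1\mp A)\Pi_\lambda\psi=\pm A'\Pi'\psi$. By \eqref{overlap},
\[
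|\Pi_\lambda\psi|^2\leqslant\frac{1+\|A\|}{1-\|A\|}\,|\Pi'\psi|^2\leqslant(3+2\sqrt2)\,|\Pi'\psi|^2 .
\]
As $2\ell-3\geqslant7$, the right side of \eqref{AI} is nonnegative.

In case (b), scale the metric so that $H=\frac13j(j+1)+j'(j'+1)$. Then $\rho=2$. In even degrees both spins are integers, and every nontrivial representation has $H\geqslant2$ except $\lambda$, where $H=\frac23$. In odd degrees both spins are half-odd, and every representation has $H\geqslant2$ except $\mu$, where $H=1$. Since $\gamma$ exchanges even and odd degrees and commutes with $H+\gamma H\gamma$, it suffices to consider the even part of $U^\perp$. There,
\[
H+\gamma H\gamma\geqslant4-\tfrac43\Pi_\lambda-\gamma\Pi_\mu\gamma .
\]
By \eqref{overlap}, the norm of $\frac43\Pi_\lambda+\gamma\Pi_\mu\gamma$ is at most the larger eigenvalue of
\[
\begin{pmatrix}4/3&\sqrt{2/3}\\ \sqrt{2/3}&1\end{pmatrix},
\]
which is $2$. Hence $H+\gamma H\gamma\geqslant2=\rho$. This proves Proposition \ref{casimir}, and with it Theorem \ref{convex}. \qed

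\end{document}
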